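\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\udot}{{}^{\textstyle .}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A simpler proof that the Monster does not contain $\Sz(8)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of Wilson's theorem that $\Sz(8)$ does not embed in the
Monster. It needs no machine calculation, and no classification of the
$2$-local or maximal subgroups of the Monster.
\end{abstract}

\section{Introduction}
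The Monster $\MM$ was constructed by Griess \cite{Griess}, and again by Conway
\cite{Conway}, from the Leech lattice and the Golay code. The determination of
its maximal subgroups took some forty years. It is surveyed in \cite{Survey},
and was completed by Dietrich, Lee and Popiel \cite{DLP}. One of the late steps
was the following result of Wilson \cite{Wilson}.

\begin{theorem}\label{main}
No subgroup of $\MM$ is isomorphic to $\Sz(8)$.
\end{theorem}

Wilson starts from the classification of $2$-local subgroups by
Meierfrankenfeld and Shpectorov \cite{MSh,Meier}, and follows the Borel subgroup
of $\Sz(8)$ down through the known maximal subgroups of $\MM$ and of $\Co_1$.
He then separates three cases by calculating in the octonionic Leech lattice,
and finishes with a computer enumeration of orbits on $266560$ points. (Our
comparisons are with the arXiv version of \cite{Wilson}; we have not seen the
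journal version.) The proof below dispenses with all four of these steps.

We suppose throughout that $S\cong\Sz(8)$ is a subgroup of $\MM$. We write
$B=P{:}\gen{x}\cong2^{3+3}{:}7$ for a Borel subgroup of $S$, and put $Z=Z(P)$ and
$V=P/Z$. Other notation follows the {\sc Atlas} \cite{Atlas}. For an involution
$z$ of class $2B$ let $Q_z=O_2(C_\MM(z))\cong2^{1+24}$. As in \cite{MSh}, a
$2B$-pure elementary abelian group is \emph{singular} if it lies in $Q_z$ for each
of its involutions $z$. The proof has two parts.

\begin{theorem}\label{singular}
The group $Z$ is singular.
\end{theorem}

\begin{theorem}\label{count}
If $Z$ is singular, then $C_\MM(S)\ne1$.
\end{theorem}

These give Theorem~\ref{main}, since $C_\MM(S)$ is known to be trivial
(Lemma~\ref{trivial}). There are two kinds of non-singular $2B$-pure four-group.
We exclude one from $Z$ by counting square roots of $-1$ in a real
representation. To the other we attach a set of sixteen involutions, which leads
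to a four-group centralized by $B$ and so to a parity contradiction in the Golay
code. Theorem~\ref{count} holds because two subgroups of the Held group are too
large to meet trivially.

Several ideas come from \cite{Wilson}: the division by types of four-group, the
plan of producing a non-trivial centralizer, and the use of a projective plane
over $\FF_8$ and of the factor $7^2$ in Lemma~\ref{fourgroup}. We prove what we
need of these afresh.

\section{Standard facts}
We take the structure of $S$ from \cite{Suzuki}. We have $Z=P'=\Phi(P)$, and
$C_P(g)=\gen{g}Z$ for $g\in P\setminus Z$. Both $V$ and $Z$ may be identified with
$\FF_8$, so that $x$ acts on $V$ as a non-trivial scalar and squaring is the
bijection $a\mapsto a^5$ from $V$ to $Z$. Thus $x$ is transitive on the
involutions of $Z$ and on its four-subgroups, and the only $x$-invariant
subgroups of $P$ are $1$, $Z$ and $P$. The $\gen{x}$-modules $V$ and $Z$ are dual
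and not isomorphic. (The arXiv version of \cite{Wilson} takes them to be
isomorphic. The distinction matters in Lemma~\ref{golay}.) Also
\begin{equation}\label{comm}
[g,h]\notin\gen{g^2,h^2}\quad\mbox{if $g,h\in P\setminus Z$ and $g^2\ne h^2$.}
\end{equation}
Otherwise $(gh)^2$ lies in $\gen{g^2,h^2}$, so equals $g^2h^2$ by bijectivity, and
$g$ commutes with $h$. In particular $[g,P]$ is a four-group not containing $g^2$.

Let $\Lambda$ be the Leech lattice in its usual coordinates \cite{SPLAG}, and let a
tilde denote images in $\tL=\Lambda/2\Lambda$. A class of type $2$ contains one pair
$\pm\lambda$ of minimal vectors, and the shortest vectors in a class of type $4$
form a \emph{frame} of $24$ orthogonal pairs. To avoid confusion with classes of
$\MM$, we say that involutions in the classes $2A$, $2B$, $2C$ of $\Co_1$ have
\emph{octad}, \emph{complex} and \emph{dodecad} type. Their lifts to $\Co_0$ are
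respectively involutions of trace $\pm8$, square roots of $-1$, and involutions of
trace $0$. Write $\CC$ for the Golay code modulo the all-ones word, and $\CC^*$
for its dual, the even cocode.

We use the following facts about $\MM$; see \cite{Conway,Atlas,Norton,MSh}, and
also \cite{HS} for the $2A$-involutions in (F2).
\begin{itemize}
\item[(F1)] A product of two $2A$-involutions has order at most $6$. For
$z\in2B$ we have $C_\MM(z)/Q_z=\Co_1$ and $Q_z/\gen z=\tL$, with squares and
commutators in $Q_z$ given by types and inner products modulo $2$. Elements of
$Q_z$ of type $2$ are in $2A$, and those of type $4$ are in $2B$. When using these
identifications we say that we are working \emph{at $z$}.
\item[(F2)] Let $g\in C_\MM(z)\setminus Q_z$. If $g^2=1$, then the image of $g$ in
$\Co_1$ has octad or dodecad type. If $g^2=z$, it has octad or complex type. There
exist such $g$ in class $2A$; they all have octad type and satisfy $gz\in2B$.
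\item[(F3)] If $u\ne z$ is a $2B$-involution in $Q_z$, then $D=\gen{z,u}$ is
singular and $C_\MM(D)=R.\Mat_{24}$, where $R=2^{2+11+22}$. The group $R$ contains
$Q_u\cap C_\MM(z)$, and acts at $z$ by sign changes on the frame $\tilde u$. The
group $R_0=Q_z\cap Q_u$ is elementary abelian of order $2^{13}$. It is the
preimage in $Q_z$ of the classes of those vectors whose inner products with the
frame $\tilde u$ are all divisible by $4$. As $\Mat_{24}$-modules, $R_0/D=\CC^*$
and $R/R_0=\CC\oplus\CC$, with duads in $\CC^*$ corresponding to $2A$-elements and
sextets to $2B$-elements. An element of $R$ lying over $(d,e)$ has square
$d\cap e$ in $\CC^*$. It commutes with an element of $R_0$ lying over $\delta$ if
and only if $\delta$ is orthogonal to $d$ and $e$.
\item[(F4)] A singular group of order $8$ has normalizer
$2^3.2^6.2^{12}.2^{18}.(\PSL_3(2)\times3S_6)$, where the four $2$-groups shown are
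chief factors. Elements of order $7$ centralize the factor $2^6$.
\item[(F5)] An element of order $7$ has centralizer $7\times\He$ or
$7^{1+4}{:}2A_7$.
\end{itemize}

Finally we recall a known result, on which \cite{Wilson} also relies.
\begin{lemma}\label{trivial}
$C_\MM(S)=1$.
\end{lemma}
\begin{proof}
Suppose that an element of prime order $p$ centralizes $S$. It commutes with
elements of orders $7$ and $13$, so the list of element orders of $\MM$ gives
$p\le3$. Hence $S$ embeds in the non-abelian composition factor of its
centralizer, which is $\mathbb B$, $\Co_1$, $\mathrm{Fi}_{24}'$, $\mathrm{Suz}$ or
$\mathrm{Th}$. By the determination of the maximal subgroups of these five groups,
none of them contains $\Sz(8)$; see \cite{BM,LW,Linton,Atlas,Survey}.
\end{proof}

\section{Non-singular four-groups}
Let $s\in\Co_0$ be an involution of trace $8$, and let $E$ and $F$ be the
sublattices which it negates and fixes. Then $E\cong\sqrt2E_8$, while $F$ is the
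Barnes--Wall lattice, with $2160$ pairs of minimal vectors. We have
$\tilde E=(1+s)\tL$, and $\tilde F=\tilde E^\perp$ is the fixed space of $s$ on
$\tL$. The centralizer of $s$ acts on $\tilde F/\tilde E$ as $\Omega_8^+(2)$, so is
transitive on the $135$ non-zero singular vectors. The space $\tilde E\cong E/2E$
carries the quadratic form of $E_8/2E_8$, whose non-zero singular vectors are the
classes of type $4$.

For a non-singular $2B$-pure four-group $\ell$, define
$$\Omega_\ell=\{p\in C_\MM(\ell): pz\in2A\mbox{ for all }1\ne z\in\ell\},\qquad
U_\ell=\bigcap_{1\ne z\in\ell}Q_z.$$
Neither definition favours one involution of $\ell$, which will allow us to carry
information from one involution centralizer to another.

\begin{lemma}\label{omega}
Let $\ell=\gen{z,y}$, and work at $z$. Then $\Omega_\ell$ is non-empty if and only
if $y$ has octad type. In that case, let $s$, $E$, $F$ correspond to $y$.
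\begin{enumerate}
\item The map $p\mapsto\widetilde{py}$ identifies $\Omega_\ell$ with $16$ mutually
orthogonal pairs of minimal vectors of $F$. Their classes form a coset of
$\tilde U_\ell$.
\item The group $U_\ell$ is singular of order $16$, and $\tilde U_\ell$ is a
maximal totally singular subspace of $\tilde E$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\in\Omega_\ell$, then $py$ and $pyz$ are both in $2A$, so $py$ is an element
of type $2$ in $Q_z$, by (F2). Hence $y$ has the same image in $\Co_1$ as the
$2A$-involution $pz$, and so has octad type.

Conversely, let $y$ have octad type, and choose $a\in2A$ in the coset $yQ_z$.
As $a$ is not conjugate to $az$, it centralizes the preimage of $\tilde F$ in
$Q_z$. Any involution in $aQ_z$ has the form $aq$ with $\tilde q\in\tilde F$ and
$q^2=1$. If $\tilde q\in\tilde E$, then $aq$ is conjugate to $a$ or $az$. If not,
then $aq$ is conjugate to $aqz$ under the preimage of $\tilde F$, so neither is in
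$2A$. Therefore $y=aq$, where $\tilde q+\tilde E$ is a non-zero singular vector of
$\tilde F/\tilde E$, and $\widetilde{py}$ lies in this coset for every
$p\in\Omega_\ell$. If $t\in Q_z$ has type $2$ and $\tilde t$ lies in this coset, then
exactly one of $yt$ and $ytz$ is in $2A$, and the other is in $\Omega_\ell$.

So $\Omega_\ell$ corresponds to the classes of type $2$ in $\tilde q+\tilde E$. By
transitivity there are $2160/135=16$ of them, and we may assume that $s$ is the
sign change on an octad and that one of them is $(4,4,0^{22})$, supported off the
octad. They are then the vectors $(4,\pm4,0^{22})$ on eight parallel pairs of the
affine $4$-space complementary to the octad. These are mutually orthogonal, and
modulo $2$ they form a coset of a $4$-dimensional subspace $W$ of $\tilde E$. For
$p,p'\in\Omega_\ell$ we have $pp'=(py)(p'y)\in Q_z$, and by symmetry
$pp'\in U_\ell$. Thus $W\le\tilde U_\ell$.

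Squares in $U_\ell$ lie in $\gen z\cap\gen y=1$, and $z\notin U_\ell$. If
$t\in U_\ell$ were in $2A$, then so would be $ty$ and $tyz$, by (F1) at $y$ and at
$yz$. This would put $ty$, and hence $y$, in $Q_z$. So each $v\ne1$ in $U_\ell$ is
in $2B$, and $y\in Q_v$. By (F3), eight pairs of the frame $\tilde v$ lie in $E$
and the rest in $F$. Hence $\tilde U_\ell$ is a totally singular subspace of
$\tilde E$, and equals $W$. It follows that any vector of $E$ representing an
element of $U_\ell$ has inner products divisible by $4$ with the frame $\tilde v$.
So $U_\ell\le Q_v$, by (F3).
\end{proof}

Since $S$ contains $D_{26}$, its involutions are in $2B$ by (F1). The
four-subgroups of $Z$ are conjugate, so by Lemma~\ref{omega} one of the following
holds for all distinct involutions $y,z\in Z$.
\begin{itemize}
\item[(a)] $y\in Q_z$, so that $Z$ is singular.
\item[(b)] $y$ has octad type at $z$.
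\item[(c)] $y$ has dodecad type at $z$.
\end{itemize}

In cases (b) and (c), fix an involution $z\in Z$. Then $P\cap Q_z=\gen z$, because
a normal subgroup of $P$ not contained in $Z$ contains a four-group $[g,P]\le Z$.
Let $\hat P$ and $\hat Z$ be the preimages in $\Co_0$ of $P/\gen z$ and $Z/\gen z$.

\begin{lemma}\label{central}
The group $\hat Z$ is elementary abelian of order $8$, and central in $\hat P$.
\end{lemma}
\begin{proof}
Elements of octad or dodecad type lift to involutions, which gives the first
claim. Commutators in $\hat P$ therefore define a bilinear form
$b:Z\times V\to\FF_2$, which we may write as
$b(y,a)=\Tr(y(c_0a+c_1a^2+c_2a^4))$. Every element commutes with its square, so
$$0=b(a^5,a)=\Tr(c_0a^6)+\Tr(c_1)a^7+\Tr(c_2a^2)$$
for all $a\in\FF_8$. The three terms involve disjoint sets of exponents modulo
$7$, so $c_0=c_2=0$. Now $b(z,V)=0$ gives $c_1=0$.
\end{proof}

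Thus $\hat P$ preserves each of the four common eigenspaces of $\hat Z$ on
$\Lambda\otimes\mathbb R$ (one of which may be zero), and its squares and
commutators act on each as $\pm1$.

\section{Eliminating the dodecad case}
\begin{lemma}\label{dodecad}
Case {\rm(c)} does not occur.
\end{lemma}
\begin{proof}
The elements of $\hat Z\setminus\{\pm1\}$ have trace $0$, so each eigenspace $L$ has
dimension $6$. Let $n(L)$ be the number of $a\in V$ whose lifts square to $-1$ on
$L$. Six non-zero elements of $V$ have square different from $z$, and each of them
is counted for exactly two eigenspaces. Hence $\sum n(L)\ge12$.

Any two elements counted by $n(L)$ commute on $L$, for otherwise $L$ would be a
quaternionic space, of real dimension divisible by $4$. Their product then squares
to $1$. So if $n(L)\ge3$ these elements span $V$, and $\hat P$ acts on $L$ as an
abelian group. In that event squaring is a homomorphism, and $n(L)\le4$. This
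happens for at most one $L$, because $\hat Z$ is generated by $-1$ and $\hat P'$.
Therefore $\sum n(L)\le4+2+2+2=10$, a contradiction.
\end{proof}

\section{Locating the Borel subgroup in the octad case}
In this section and the next we assume case (b). Put
$$U=\bigcap_{1\ne z\in Z}Q_z.$$
This group is normalized by $B$ and lies in every $U_\ell$. Our first aim is to
show that $U\ne1$.

Work at $z$, and let $\ell_i=\gen{z,y_i}$, for $i=1,2,3$, be the four-subgroups of
$Z$ containing $z$, with $y_1y_2y_3=1$. Write $s_i$, $E_i$, $F_i$, $\Omega_i$, $U_i$
for the corresponding objects of the previous sections. By Lemma~\ref{omega}, $P$
acts on $\Omega_i$ by affine maps. We have $s_1s_2s_3=\pm1$, and conjugation by $x$
shows that the sign does not depend on $z$.

\begin{lemma}\label{plus}
If $s_1s_2s_3=1$, then $Z$ acts trivially on each $\Omega_\ell$.
\end{lemma}
\begin{proof}
The eigenspaces are $L_0$, of dimension $12$ and fixed by every $s_i$, and
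$L_1,L_2,L_3$, of dimension $4$, where $F_i$ spans $L_0\oplus L_i$. An element of
$\hat P$ with trace $\pm8$ on $L_0\oplus L_i$ fixes at least eight points of
$\Omega_i$, so fixes a hyperplane pointwise. This applies to $s_2$ on $\Omega_1$.
Put $\ell=\ell_1$, and suppose that $Z$ acts non-trivially on $\Omega_\ell$. Then the
fixed points of $Z$ form a hyperplane $H$.

The stabilizer in $P$ of one of the eight points outside $H$ has order at least
$8$ and meets $Z$ in $\ell$. By (\ref{comm}) its elements of order $4$ all have the
same square. So it has order exactly $8$, and lies in $\gen{g_1}Z$ for one of its
elements $g_1$, with $1\ne g_1^2\in\ell$. Consequently $P$ is transitive on these
eight points, and all their stabilizers lie in $\gen{g_1}Z$. At $g_1^2$, a lift of
$g_1$ fixes a minimal vector up to sign, so cannot square to $-1$. By (F2), $g_1$
has octad type at $g_1^2$.

Let $g$ be any conjugate of $g_1$ under $\gen x$, and work at $g^2$. A lift of $g$
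can have non-zero trace on an eigenspace only if it commutes there with $\hat P$.
As $[g,P]$ and $g^2$ generate $Z$, this happens on at most one eigenspace. The
total trace is $\pm8$, so this eigenspace is $L_0$, and the trace on each
$L_0\oplus L_i$ is $\pm8$. Hence $g$ fixes a hyperplane of $\Omega_\ell$ pointwise
whenever $g^2\in\ell$.

Now take the conjugates $g_2$ and $g_3$ which square to the other two involutions
of $\ell$. They fix no point outside $H$, so both fix $H$ pointwise. They therefore
act on the opposite hyperplane as translations, and commute on $\Omega_\ell$. But
$[g_2,g_3]\in Z\setminus\ell$ by (\ref{comm}), a contradiction.
\end{proof}

\begin{lemma}\label{nontrivial}
$U\ne1$.
\end{lemma}
\begin{proof}
If $i\ne j$ and $1\ne v\in U_i\cap U_j$, then $Q_v$ contains $\ell_i\ell_j=Z$, so
$v\in U$. Each vector of $\tL$ has only two lifts to $Q_z$. It is therefore enough
to find either a non-zero vector in all three $\tilde U_i$, or a $2$-dimensional
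subspace of $\tilde U_1\cap\tilde U_2$. In the first case two of the three lifts
agree. In the second, the two liftings differ by a homomorphism to $\gen z$, which
has a non-zero kernel.

Suppose first that $s_1s_2s_3=1$, and let $j\ne i$. By Lemma~\ref{plus}, $s_j$
centralizes $\tilde U_i$, which is its own perpendicular space in $E_i/2E_i$. Hence
$\tilde U_i$ contains
$$(1+s_j)\tilde E_i=(1+s_1+s_2+s_3)\tL.$$
This space does not depend on $i$. It is non-zero, because $s_j$ is not $\pm1$ on
$E_i$, and only $\pm1$ act trivially on $E_8/2E_8$.

Now suppose that $s_1s_2s_3=-1$, so that the $E_i$ are mutually orthogonal. Choose
$p_i\in\Omega_i$, and write $y_i=a_it_i$, where $a_i=p_iz\in2A$ and $t_i\in Q_z$.
As in Lemma~\ref{omega}, $a_i$ centralizes the preimage of $\tilde F_i$, and so
that of $\tilde E_3$. Therefore $a_1a_2=a_3r$, where $r\in Q_z$ and
$\tilde r\in\tilde E_3^\perp=\tilde F_3$. It follows that
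$(a_1a_2)^2=r^2\in\gen z$, so $a_1$ and $a_2$ commute modulo $\gen z$. The relation
$y_1y_2=y_2y_1$ now reads $(1+s_2)\tilde t_1=(1+s_1)\tilde t_2$. Also
$(1+s_2)\tilde t_1=(1+s_3)\tilde t_1$, as $s_1$ fixes $\tilde t_1$. By symmetry, the
vector
$$f=(1+s_j)\tilde t_i\qquad(i\ne j)$$
is independent of $i$ and $j$, and hence of the choice of the $p_i$. It is a
difference of two points of $\Omega_i$, so lies in every $\tilde U_i$.

We may thus assume that $f=0$. Then $s_2$ fixes or negates each minimal vector in
$\Omega_1$, so eight of the sixteen pairs lie in $E_2$ and eight in $E_3$. Taking
differences, $\tilde U_1\cap\tilde E_2$ has dimension at least $3$, and likewise so
does $\tilde U_2\cap\tilde E_1$. Both lie in $\tilde E_1\cap\tilde E_2$. This space has
no class of type $2$, since no minimal vector lies in both $E_1$ and $E_2$. So it is
totally singular in $\tilde E_1$, and has dimension at most $4$. Hence
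$\dim(\tilde U_1\cap\tilde U_2)\ge2$.
\end{proof}

We need one remark about an element of order $7$ in $\Mat_{24}$. It has cycle shape
$1^37^3$, so each of its two $3$-dimensional irreducible modules occurs three times
in $\FF_2^{24}$. By self-duality the Golay code has three of these six
constituents. They are not all isomorphic, or the code would contain a word of
weight $4$ on a single $7$-cycle. Thus
\begin{equation}\label{mult}
\mbox{the two modules have multiplicities $2$ and $1$ in $\CC$, and $1$ and $2$ in $\CC^*$.}
\end{equation}

\begin{lemma}\label{fourgroup}
The group $B$ centralizes a singular four-group $D\le U$.
\end{lemma}
\begin{proof}
The group $T=C_U(P)$ is non-trivial, singular, $x$-invariant, and of order at most
$16$. Suppose that $x$ fixes no involution in it. Then $|T|=8$. The group
$\bigcap_{1\ne v\in T}Q_v$ is normal in $N_\MM(T)$, contains $T$ and $Z$, and has
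order at most $2^{13}$. By (F4), $x$ centralizes its quotient by $T$. Hence
$Z\le T$, contrary to case (b). So $B$ centralizes an involution $u\in U$.

Work at $u$. We have $P\cap Q_u=Z$, since $Q_u$ has Frattini subgroup $\gen u$. So
$B/Z\cong2^3{:}7$ embeds in $\Co_1$, and stabilizes $\tilde Z$. The elements other
than $\pm1$ in the preimage of $V$ in $\Co_0$ all have the same square. This
preimage is not cyclic or generalized quaternion, so it is elementary abelian. Then
$x$ permutes seven of its eigenspaces cyclically, and fixes a non-zero vector. Hence
$x$ lies in the class $7B$ of $\Co_1$, which meets $\Mat_{24}$, and its centralizer
is $\gen x\times K$ with $K\cong\PSL_3(2)$.

Let $X$ be the sum of the $\gen x$-submodules of $\tL$ isomorphic to $Z$. This is a
$3$-space over $\FF_2[x]\cong\FF_8$, on which $K$ acts, and $\tilde Z$ is a point of
its projective plane. As $x$ is conjugate to $x^{-1}$ in $\Co_1$, by (\ref{mult}) we
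may choose a frame, fixed by $x$, for which $\tilde R_0\cap X$ is a line of this
plane. The line is invariant under the centralizer of $x$ in $2^{11}{:}\Mat_{24}$,
which has order $168$ and meets $K$ in $S_4$.

If $K$ acts non-trivially, then $X$ comes from a $3$-dimensional $\FF_2K$-module by
extension of scalars. Our line, being $S_4$-invariant, is then one of the seven
lines defined over $\FF_2$, and $K$ is transitive on these. It is also transitive on
the $24$ points lying on none of them, with stabilizers of order $7$. So, whether or
not $K$ acts trivially, either $\tilde Z$ lies in $\tilde R_0$ for some frame fixed
by $x$, or the stabilizer of $\tilde Z$ in $\Co_1$ has order divisible by $7^2$.

The maximal subgroups of $\Co_1$ of order divisible by $7^2$ are
$(A_7\times\PSL_3(2)){:}2$ and $7^2{:}(3\times2A_4)$ \cite{Atlas}, and $2^3{:}7$
embeds in neither. So the first alternative holds: there is a $2B$-involution
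$u'\ne u$ in $Q_u$, centralized by $x$, with $Z\le Q_u\cap Q_{u'}$. Thus
$D=\gen{u,u'}\le U$. As $|U|\le16$ and $x$ centralizes $D$, it centralizes $U$. So
does $B$, which is generated by conjugates of $x$.
\end{proof}

\section{Eliminating the octad case}
We apply (F3) to the group $D$ of Lemma~\ref{fourgroup}. We have $B\le R.\Mat_{24}$
and $P\cap R_0=Z$, and the involutions of $Z$ map to seven distinct sextets in
$\CC^*$.

Up to order of rows and columns, there are three possible matrices of intersection
numbers for the tetrads of two distinct sextets \cite{Curtis}. One has an entry $3$,
so that the sum of the sextets is a duad. In another all entries are even. In that
case the two frames, which consist of vectors $(\pm4^4,0^{20})$ on the tetrads, have
inner products divisible by $4$, and the corresponding four-groups are singular.
So any two sextets of $Z$ have the third matrix,
\begin{equation}\label{matrix}
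\begin{pmatrix}
2&0&0&0&1&1\\ 0&2&0&0&1&1\\ 0&0&2&0&1&1\\ 0&0&0&2&1&1\\ 1&1&1&1&0&0\\ 1&1&1&1&0&0
\end{pmatrix}.
\end{equation}

\begin{lemma}\label{inR}
$P\le R$.
\end{lemma}
\begin{proof}
If not, then $V{:}\gen x$ acts faithfully on the $24$ points, and $V$ fixes each
sextet of $Z$. The $V$-orbits not fixed by $x$ come in sevens, so have length at
most $2$. Those fixed by $x$ have length $1$ or $8$. Each involution of $\Mat_{24}$
moves at least $16$ points, and $7\cdot16>4\cdot24$, so some point is moved by more
than four elements of $V$. Hence there is an $x$-invariant $V$-orbit $\Delta$ of
length $8$.

For any two sextets of $Z$, the group $V$ preserves three $8$-sets visible in
(\ref{matrix}): the last two rows, the last two columns, and the four diagonal
pairs. So $\Delta$ is one of these. The two sextets are conjugate under $\gen x$, so
they partition $\Delta$ into parts of the same sizes. This leaves only the third
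set, which both sextets divide into the same four pairs. Then $x$ preserves this
partition, and so fixes all eight points of $\Delta$, which is impossible.
\end{proof}

\begin{lemma}\label{golay}
Case {\rm(b)} does not occur.
\end{lemma}
\begin{proof}
By Lemma~\ref{inR}, $V$ embeds in $R/R_0=\CC\oplus\CC$. Let $\DD\le\CC$ be the sum
of its two projections. Since $P$ centralizes $Z$, the subspace $Z\le\CC^*$ is
orthogonal to $\DD$. As $Z$ is dual to $V$, the module $\CC/\DD$ has a constituent
$V$. So $\DD\cong V$, by (\ref{mult}).

Lift $\DD$ to an $x$-invariant subcode of the Golay code, with basis $d_1,d_2,d_3$.
Intersection is an alternating bilinear map to $\CC^*$, so every square in $P$ lies
in the span of the three elements $d_i\cap d_j$. These therefore form a basis of
$Z$. Each of the seven non-zero linear forms on $\DD$ occurs as a coordinate the
same number $m$ of times. Thus $7m\le24$, and the non-zero words have weight $4m$, so
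$m$ is $2$ or $3$. But $m=|d_1\cap d_2\cap d_3|$ is even, because $d_1\cap d_2$ is
orthogonal to $d_3$. Hence $m=2$, and $d_1$ is an octad.

Now $d_1\cap d_2$ and $d_1\setminus d_2$ are tetrads of one sextet of $Z$, and the
tetrad $d_1\cap d_3$ of another meets each of them in two points. This contradicts
(\ref{matrix}).
\end{proof}

Lemmas~\ref{dodecad} and~\ref{golay} together prove Theorem~\ref{singular}.

\section{Eliminating the singular case}
\begin{proof}[Proof of Theorem~\ref{count}]
Let $H=C_\MM(Z\gen x)$. By (F4), $C_\MM(Z)$ has shape $2^3.2^6.2^{12}.2^{18}.3S_6$,
and $x$ centralizes the factors $2^6$ and $3S_6$. By coprime action, $|H|$ is prime
to $7$ and divisible by $2^6\,|3S_6|=138240$. By (F5), it follows that
$C_\MM(x)=\gen x\times\He$ and $H\le\He$.

Let $w\in S$ be an involution inverting $x$. Then also $H^w\le\He$, and
$$|H|\,|H^w|\ge138240^2>4030387200=|\He|.$$
Hence $H\cap H^w\ne1$. This intersection centralizes $\gen{Z,Z^w,x}$. The only
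maximal subgroup of $S$ containing $Z\gen x$ is $B$, which does not contain $Z^w$.
So $\gen{Z,Z^w,x}=S$.
\end{proof}

Theorems~\ref{singular} and~\ref{count} contradict Lemma~\ref{trivial}, and
Theorem~\ref{main} follows.

\end{document}
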